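\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\pom}{\partial\Omega}

\title[Topological rigidity for overdetermined problems]{Topological rigidity for semilinear overdetermined boundary problems without symmetry}
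\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the domains obtained by energy minimization for the equation $-\Delta v=f(x,v)$, with zero Dirichlet data and constant Neumann data, never enclose a cavity. This holds in every dimension, for every prescribed volume, and in the presence of singular free boundary points. The nonlinearity is assumed to be positive and nondecreasing in~$v$, but its dependence on~$x$ is arbitrary. In the plane, it follows that every minimizer is a finite union of topological disks. More generally, any solution with a cavity has Morse index at least two. The proof rests on a sharp eigenvalue inequality for domains with disconnected boundary, whose test functions are Clifford products of an affine map with the gradient of a harmonic function. The results are new even for the Poisson equation $-\Delta v=g(x)$.
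\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serrin's theorem~\cite{Se} asserts that a smooth bounded domain must be a ball if it carries a positive solution of $-\Delta v=f(v)$ with zero Dirichlet data and constant Neumann data. Both Serrin's proof by moving planes and Weinberger's proof for the torsion problem~\cite{W} use the invariance of the equation under Euclidean motions, and the conclusion is lost as soon as $f$ depends on the position.

For position-dependent equations, the literature has concentrated on existence. Small domains were constructed as perturbations of balls in~\cite{PS,DS,DEP1,DEP2}. Recently Enciso, Hidalgo-Palencia and Ros-Oton~\cite{EHR} obtained solutions of any prescribed volume in periodic media, by minimizing an energy of Alt--Caffarelli type~\cite{AC} on the whole space. Their domains are smooth for $n\leq4$. The classification of minimizing cones in~\cite{OA} extends this range to $n\leq6$, while singular minimizing cones exist in dimension seven~\cite{DJ}.

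The introduction of~\cite{EHR} asks how much of Serrin's theorem survives the loss of symmetry, and presents existence as the step that must precede rigidity. The variational construction gives no information on the shape of the domain. At first sight there is little reason to expect any. Every smooth bounded domain solves the overdetermined problem for the Poisson equation $-\Delta v=g(x)$ with a suitable positive periodic function~$g$ (Proposition~\ref{P.examples}). Moreover, if $g$ is concentrated near a closed hypersurface, the natural guess for the minimizer is a shell around it.

The purpose of this paper is to show that this guess is always wrong. One topological property of the ball is shared by all minimizers, whatever the medium and the volume: the complement is connected.

\subsection{Main results}

Let $n\geq2$. We study positive solutions of
\begin{equation}\label{E.bvp}
\begin{cases}
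-\Delta v=f(x,v) &\text{in }\Omega\subset\Rn,\\
v=0\quad\text{and}\quad|\nabla v|=c &\text{on }\pom,
\end{cases}
\end{equation}
where $c>0$ is a constant and $f\in C^\infty(\Rn\times[0,\infty))$. We write $f'$ for the derivative of~$f$ in~$v$, and assume that, for all $x\in\Rn$ and $v\geq0$,
\begin{equation}\tag{Hf}\label{Hf}
f(x,0)\geq0,\qquad f'(x,v)\geq0,\qquad f(x,0)+f'(x,0)>0.
\end{equation}
The model cases are $f=g(x)$ and $f=g(x)\,v$, with $g$ an arbitrary smooth positive function.

Set $F(x,v):=\int_0^vf(x,t)\,dt$. The solutions in~\cite{EHR} are minimizers of
\[
\F_0(u):=\int_{\Rn}\big(|\nabla u|^2-2F(x,u)\big)\,dx
\]
in the class
\[
\K_{\leq m}:=\big\{u\in H^1(\Rn):\ u\geq0,\ |\{u>0\}|\leq m\big\}.
\]
We call $f$ \emph{admissible} if it satisfies the growth and nontriviality conditions of~\cite[Definition~2.1]{EHR}. These hold, for instance, when $f=g(x)$ is smooth, positive and periodic. For admissible~$f$, the boundary of the positivity set of a minimizer consists of a smooth hypersurface $\Reg$ and a small closed set $\Sing$; see Theorem~\ref{T.EHR}. Our main result is the following.

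\begin{theorem}\label{T.main}
Let $n\geq2$ and $m>0$, and let $f$ be admissible and satisfy~\eqref{Hf}. Let $u$ be any minimizer of $\F_0$ in $\K_{\leq m}$, and set $\Omega:=\{u>0\}$. Then $\Rn\setminus\overline\Omega$ is connected. Furthermore, the regular part of the boundary of each connected component of~$\Omega$ is connected.
\end{theorem}

No periodicity is assumed here. In periodic media, where minimizers exist, we obtain solutions with controlled topology for every volume. As far as we know, such control was previously available only in perturbative or symmetric settings.

\begin{corollary}\label{C.exist}
Let $2\leq n\leq6$ and $m>0$, and let $f$ be admissible, periodic in~$x$, and satisfy~\eqref{Hf}. Then~\eqref{E.bvp} has a positive solution, for some $c>0$, on a smooth bounded open set of volume~$m$ with connected complement. If $n=2$, this set is a finite union of Jordan domains with disjoint closures.
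\end{corollary}

Minimality enters only through the second variation
\begin{equation}\label{E.Q}
Q(\phi):=\int_\Omega\big(|\nabla\phi|^2-f'(x,u)\,\phi^2\big)\,dx+\int_{\Reg}\Big(H-\frac{f(x,0)}{c}\Big)\phi^2\,d\cH^{n-1}.
\end{equation}
Here $H$ is the sum of the principal curvatures with respect to the outer normal~$\nu$, so that $H>0$ for a ball. Because of the volume constraint, $Q$ may have one negative direction at a minimizer. Theorem~\ref{T.main} will follow from the next statement, in which solutions and their Morse index are understood as in Definitions~\ref{D.sol} and~\ref{D.index}.

\begin{theorem}\label{T.index}
Assume~\eqref{Hf}, and let $u$ be a solution of~\eqref{E.bvp} with Morse index at most one. Then the conclusions of Theorem~\ref{T.main} hold for $\Omega=\{u>0\}$.
\end{theorem}

For example, if $f$ is radial in~$x$, the only radial solutions that can have index at most one are those supported in a ball. The same theorem holds on the round sphere (Theorem~\ref{T.sphere}).

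Behind these results is a purely geometric inequality. Given a smooth bounded domain~$\Omega$, let $\mu_1<\mu_2\leq\cdots$ be the eigenvalues of
\begin{equation}\label{E.steklov}
\Delta\phi=0\quad\text{in }\Omega,\qquad\partial_\nu\phi+H\phi=\mu\phi\quad\text{on }\pom.
\end{equation}

\begin{theorem}\label{T.spectral}
Let $\Omega\subset\Rn$ be a smooth, bounded, connected open set with disconnected boundary. Then $\mu_2\leq0$. Equality holds if and only if $\Omega$ is the region between two concentric spheres.
\end{theorem}

The method also applies to singularities. Let $U$ be a $1$-homogeneous solution of the one-phase problem in~$\Rn$, $n\geq3$, whose link $\Omega_U:=\{U>0\}\cap\Sp^{n-1}$ is a smooth connected domain. Its principal eigenvalue is
\begin{equation}\label{E.lambda}
\lambda(U):=-\inf_{\phi\neq0}\frac{\int_{\Omega_U}|\nabla\phi|^2+\int_{\partial\Omega_U}H\phi^2}{\int_{\Omega_U}\phi^2}.
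\end{equation}
The cone is stable if and only if $\lambda(U)\leq(n-2)^2/4$; see~\cite{CJK,JS}. In that case it has a positive Jacobi field of degree~$-\gamma$, where $\gamma$ is the smaller root of $\gamma(n-2-\gamma)=\lambda(U)$.

\begin{theorem}\label{T.cone}
If $\partial\Omega_U$ is disconnected, then $\lambda(U)>n-2$. In particular, $U$ is unstable if $n\leq6$, and $\gamma>1$ whenever $U$ is stable.
\end{theorem}

The instability for $n\leq6$ is contained in~\cite{CJK,JS,OA}, but for this class of cones the proof takes a few lines. The eigenvalue bound seems to be new without symmetry assumptions. It may be compared with the dimensional lower bound in~\cite{FY} and with the estimates for cones with bi-orthogonal symmetry in~\cite{FTW}.

We should be explicit about what is not achieved. The singular set is not removed in high dimensions. The exponent~$\gamma$ governs generic regularity, which is known for the Alt--Caffarelli functional when $n\leq8$ by~\cite{FY,OA}. Theorem~\ref{T.cone} says nothing about links with connected boundary, so it does not extend that range. Also, we treat only the Laplacian with constant Neumann data, and not the general coefficients of~\cite{EHR}.

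Restrictions of the latter kind are unavoidable in Theorem~\ref{T.index}. We show in Appendix~\ref{S.appendix} that it fails for variable Neumann data and for nonlinearities that decrease in~$v$. We also show that, for stable solutions, the Betti numbers $b_1,\dots,b_{n-2}$ of~$\Omega$ can be arbitrary. Since connectedness of the complement means $b_{n-1}=0$, this is the only one that can be controlled.

\subsection{Comments on the proof and relation to earlier work}

The difficulty is to find test functions that do not see~$f$. The usual candidates are built from the solution, such as $\partial_iu$ or $|\nabla u|$, and they produce terms in $\nabla_xf$ that have no sign. We use instead a harmonic function~$h$ that takes different constant values on different components of the boundary. Such a function satisfies
\[
\partial_\nu|\nabla h|+H|\nabla h|=0\quad\text{on }\pom,
\]
which is the geometric part of the boundary condition associated with~$Q$. This is the boundary term in Reilly's formula~\cite{Re}, and it shows that $|\nabla h|$ is a negative direction. The use of harmonic functions and forms in stability inequalities comes from the theory of minimal hypersurfaces; see Cao--Shen--Zhu~\cite{CSZ}, Li--Wang~\cite{LW} and Ros~\cite{Ro}.

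One negative direction is not enough, since it may be blocked by the volume constraint. Testing with the $n$ functions $\partial_ih$ imposes $n$ linear conditions on~$h$, and only shows that there are at most $n$ cavities (Remark~\ref{R.count}). The new step is to consider the products
\[
G(x):=(\alpha+\beta x)\,\nabla h(x)
\]
in the Clifford algebra of~$\Rn$, with $\alpha$ in the algebra and $\beta\in\R$. The components of~$G$ are still harmonic, and the norm of~$G$ is the product of the norms of its factors. The Pohozaev identity then shows that the total contribution of the components to~$Q$ is negative. Since nonzero vectors are invertible in the algebra, $\alpha$ and $\beta$ can be chosen so that all the components satisfy the constraint at once.

This choice plays the role of Hersch's balancing argument~\cite{He}. Affine Clifford-valued maps are twistor spinors, and special spinors of this kind have been used before as test fields in eigenvalue estimates, for instance by B\"ar~\cite{Ba}. In spirit, Theorem~\ref{T.spectral} is close to the inequality of Harrell and Loss~\cite{HL} for the Laplacian penalized by the mean curvature, and Theorem~\ref{T.main} to the connectivity theorem of Sternberg and Zumbrun~\cite{SZ} for isoperimetric sets in convex domains. For entire solutions of the homogeneous one-phase problem, finite index has been related to the shape of the free boundary in~\cite{BK,FFS}.

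A second difficulty appears in high dimensions. Two components of the regular boundary may meet at the singular set, as they do for the cone in~\cite{DJ}, and then $\nabla h$ is unbounded. We deal with this through an $L^4$ estimate in the spirit of Schoen--Simon--Yau~\cite{SSY}, which only needs the singular set to have codimension greater than four.

Section~\ref{S.assumptions} fixes the class of solutions and collects some auxiliary facts. In Section~\ref{S.second} we compute the second variation. The test functions are constructed in Section~\ref{S.test} and estimated near the singular set in Section~\ref{S.L4}. The Euclidean results are proved in Section~\ref{S.proof}. Section~\ref{S.sphere} deals with the sphere and with cones, and Appendix~\ref{S.appendix} contains the examples.

\section{Assumptions and auxiliary results}\label{S.assumptions}

\subsection{Solutions and their Morse index}

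Boundary integrals are taken with respect to $\cH^{n-1}$, and we omit the measures from now on.

\begin{definition}\label{D.sol}
A \emph{solution} of~\eqref{E.bvp} is a Lipschitz function $u\geq0$ on~$\Rn$ such that $\Omega:=\{u>0\}$ is bounded and nonempty, and $\pom$ is a disjoint union $\Reg\cup\Sing$ with the following properties.
\begin{enumerate}
\item The set $\Sing$ is closed. It is empty if $n\leq4$, and $\cH^{n-4}(\Sing)=0$ if $n\geq5$.
\item Near each point of $\Reg$, the set $\pom$ is a smooth hypersurface and $\Omega$ lies on one side of it.
\item The function $u$ is smooth on $\Omega\cup\Reg$, with $-\Delta u=f(x,u)$ in~$\Omega$ and $|\nabla u|=c$ on $\Reg$.
\end{enumerate}
\end{definition}

We will use the following result from~\cite{EHR}, specialized to our setting. The statements about arbitrary minimizers are proved in Sections~3--7 of that paper, and existence is its Theorem~1.2.

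\begin{theorem}[\cite{EHR}]\label{T.EHR}
Let $f$ be smooth and admissible. Every minimizer of $\F_0$ in $\K_{\leq m}$ satisfies $|\{u>0\}|=m$ and is a solution in the sense of Definition~\ref{D.sol}, for some $c>0$. The set $\Sing$ is empty if $n$ is smaller than the first dimension in which the Alt--Caffarelli functional has a nonflat minimizing cone. If $f$ is periodic in~$x$, a minimizer exists.
\end{theorem}

That first dimension is at least five by~\cite{CJK,JS}, and equals seven by~\cite{OA,DJ}. The latter fact is used only for $n=5,6$ in Corollary~\ref{C.exist}.

\begin{definition}\label{D.index}
Let $\T$ be the space of smooth functions on $\Omega\cup\Reg$ with compact support in $\Omega\cup\Reg$. The \emph{Morse index} of a solution is the supremum of the dimensions of the subspaces of~$\T$ on which the form~\eqref{E.Q} is negative definite.
\end{definition}

Elements of $\T$ vanish near $\Sing$, but not necessarily on $\Reg$. The index is at most one if and only if
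\begin{equation}\label{E.ell}
Q\geq0\quad\text{on }\ker\ell\quad\text{for some linear functional }\ell:\T\to\R.
\end{equation}
Indeed, every two-dimensional subspace meets $\ker\ell$ nontrivially. Conversely, if the index is one and $Q(\phi_0)<0$, we may take $\ell:=Q(\phi_0,\cdot)$.

The geometric part of $Q$ will be denoted by
\[
Q_0(\phi):=\int_\Omega|\nabla\phi|^2+\int_{\Reg}H\phi^2.
\]
By~\eqref{Hf}, we have $Q\leq Q_0$. For a function with values in a Euclidean space, $Q$ and $Q_0$ denote the sum over its components in an orthonormal basis.

\subsection{Cutoff functions}

There are functions $\zeta_k\in C^\infty(\Rn)$, with $0\leq\zeta_k\leq1$ and vanishing near $\Sing$, such that
\begin{equation}\label{E.cutoff}
\zeta_k\to1\ \text{ locally uniformly in }\Rn\setminus\Sing,\qquad\int_{\Rn}|\nabla\zeta_k|^4\to0.
\end{equation}
If $\Sing$ is empty, take $\zeta_k\equiv1$. Otherwise, cover $\Sing$ by finitely many balls $B_{r_j}(x_j)$ centered on it, with $\sum_jr_j^{n-4}<1/k$. For each~$j$, choose a function with values in $[0,1]$ and Lipschitz constant $1/r_j$ that vanishes on $B_{2r_j}(x_j)$ and equals one outside $B_{3r_j}(x_j)$. A mollification of the minimum of these functions has the required properties.

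\subsection{Clifford multiplication}

Let $\Cl_n$ be the real associative algebra with unit generated by $e_1,\dots,e_n$, subject to $e_ie_j+e_je_i=2\delta_{ij}$. We identify $\Rn$ with the span of the~$e_i$, so that $p^2=|p|^2$ for $p\in\Rn$. The ordered products $e_{i_1}\cdots e_{i_k}$, together with~$1$, form a basis, which we declare to be orthonormal. The only property we need is that
\begin{equation}\label{E.norm}
\langle sp,s'p\rangle=|p|^2\langle s,s'\rangle\qquad\text{for all }s,s'\in\Cl_n,\ p\in\Rn.
\end{equation}
To check it, note that right multiplication by $e_i$ permutes the basis up to signs and is an involution, so it is a symmetric operator. Hence right multiplication by~$p$ is symmetric, and its square is $|p|^2$.

\section{The second variation at a minimizer}\label{S.second}

The following computation is standard; see~\cite{CJK,JS} for the case $f=0$. We include it because it matters that no derivative of~$f$ in~$x$ appears.

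\begin{proposition}\label{P.second}
Let $f$ be smooth and admissible, and let $u$ be a minimizer of $\F_0$ in $\K_{\leq m}$. Then $Q(\phi)\geq0$ for every $\phi\in\T$ with $\int_{\Reg}\phi=0$. In particular, $u$ has Morse index at most one.
\end{proposition}

\begin{proof}
Fix $\eta\in\T$ with $\int_{\Reg}\eta\neq0$. Since $\partial_\nu u=-c$ on $\Reg$, the supports of $\phi$ and~$\eta$ have an open neighborhood $N\subset\Rn$ in which $u|_{\overline\Omega}$ has a smooth extension~$\widetilde u$ that is negative in $N\setminus\overline\Omega$. Extend $\phi$ and $\eta$ to functions in $C_c^\infty(N)$, and define
\[
u_{t,s}:=(\widetilde u+t\phi+s\eta)_+\quad\text{in }N,\qquad u_{t,s}:=u\quad\text{in }\Rn\setminus N.
\]
For small $(t,s)$, the perturbed part of the boundary is a regular level set. Therefore
\[
V(t,s):=|\{u_{t,s}>0\}|\qquad\text{and}\qquad L(t,s):=\F_0(u_{t,s})+c^2V(t,s)
\]
are smooth near the origin.

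Write $u_t:=\widetilde u+t\phi$ and $\Omega_t:=\{u_t>0\}\cap N$. The outer normal velocity of the level set $\{u_t=0\}$ is $\phi/|\nabla u_t|$. Differentiating and integrating by parts, we find
\begin{equation}\label{E.first}
\partial_tL(t,0)=-2\int_{\Omega_t}\big(\Delta u_t+f(x,u_t)\big)\phi+\int_{\{u_t=0\}}\big(c^2-|\nabla u_t|^2\big)\frac{\phi}{|\nabla u_t|}.
\end{equation}
Both brackets vanish at $t=0$. The same applies to the derivative in~$s$, so $\nabla L(0,0)=0$.

On $\Reg$, the equation gives $\partial_{\nu\nu}u=cH-f(x,0)$. Hence the derivative of $|\nabla u_t|^2$ along the moving boundary at $t=0$ is
\[
2\nabla u\cdot\nabla\phi+\frac\phi c\,\partial_\nu|\nabla u|^2=-2c\Big(\partial_\nu\phi+\Big(H-\frac{f(x,0)}c\Big)\phi\Big).
\]
Differentiating~\eqref{E.first} and integrating by parts once more, we obtain $\partial_{tt}L(0,0)=2Q(\phi)$.

Finally, $\partial_tV(0,0)=c^{-1}\int_{\Reg}\phi=0$ and $\partial_sV(0,0)\neq0$. By the implicit function theorem, there is a smooth function $s(t)=O(t^2)$ with $V(t,s(t))=m$. Minimality yields
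\[
0\leq L(t,s(t))-L(0,0)=t^2Q(\phi)+o(t^2),
\]
and the result follows.
\end{proof}

\section{Test functions on a domain with disconnected boundary}\label{S.test}

In this section and the next, $u$ is a solution, $D$ is a connected component of~$\Omega$, and $\Gamma:=\Reg\cap\partial D$. We assume that
\begin{equation}\tag{H$*$}\label{Hstar}
\Gamma=\Gamma_0\cup\Gamma_1,\quad\text{with $\Gamma_0,\Gamma_1$ nonempty, disjoint and open in }\Gamma.
\end{equation}
By Definition~\ref{D.sol}(2), the set $D\cup\Gamma=\overline D\setminus\Sing$ is open and closed in $\Omega\cup\Reg$. Thus smooth functions with compact support in $D\cup\Gamma$, extended by zero, belong to~$\T$. We denote the space of such functions by~$\T_D$.

\begin{lemma}\label{L.h}
There is a harmonic function $h:D\to(0,1)$, smooth on $D\cup\Gamma$, with $h=0$ on $\Gamma_0$ and $h=1$ on $\Gamma_1$. On $\Gamma$ we have $\nabla h=(\partial_\nu h)\nu\neq0$ and
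\begin{equation}\label{E.robin}
\tfrac12\,\partial_\nu|\nabla h|^2+H|\nabla h|^2=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be the Perron solution in~$D$ whose boundary datum is the indicator function of~$\Gamma_1$. Near each point of~$\Gamma$, the boundary is smooth and the datum is constant. Hence $h$ attains its boundary values there and is smooth up to the boundary. The strong maximum principle gives $0<h<1$ in~$D$, and Hopf's lemma gives $\partial_\nu h\neq0$. Since $h$ is locally constant on~$\Gamma$, the equation $\Delta h=0$ reads $\partial_{\nu\nu}h+H\partial_\nu h=0$ there. Multiplying by $\partial_\nu h$ yields~\eqref{E.robin}.
\end{proof}

Given $\alpha\in\Cl_n$ and $\beta\in\R$, we define
\begin{equation}\label{E.G}
s(x):=\alpha+\beta x,\qquad G(x):=s(x)\,\nabla h(x)\in\Cl_n,
\end{equation}
together with the vector fields
\begin{equation}\label{E.YP}
Y:=\tfrac12\nabla|s|^2,\qquad P:=|\nabla h|^2Y-2(Y\cdot\nabla h)\nabla h.
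\end{equation}
Explicitly, $Y=\beta^2x+\beta\alpha_1$, where $\alpha_1$ is the orthogonal projection of $\alpha$ onto~$\Rn$. Note also that $|P|=|Y||\nabla h|^2$. The next identity is the core of the paper.

\begin{proposition}\label{P.identity}
For every $\zeta\in\T_D$,
\begin{equation}\label{E.identity}
Q_0(\zeta G)=-(n-2)\beta^2\int_D\zeta^2|\nabla h|^2+\mathcal R,
\end{equation}
where
\begin{equation}\label{E.R}
\mathcal R:=\int_D\big(|\nabla\zeta|^2|s|^2|\nabla h|^2-2\zeta\,\nabla\zeta\cdot P\big).
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
x\,\nabla h=x\cdot\nabla h+\sum_{i<j}(x_i\partial_jh-x_j\partial_ih)\,e_ie_j.
\]
Translations, dilations and rotations preserve harmonicity, so the components of $\nabla h$ and of $x\,\nabla h$ are harmonic. Hence $\Delta G=0$, and an integration by parts gives
\begin{equation}\label{E.parts}
Q_0(\zeta G)=\int_D|\nabla\zeta|^2|G|^2+\int_\Gamma\zeta^2\Big(\tfrac12\,\partial_\nu|G|^2+H|G|^2\Big).
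\end{equation}
By~\eqref{E.norm}, $|G|^2=|s|^2|\nabla h|^2$. Using~\eqref{E.robin}, we see that the curvature cancels:
\begin{equation}\label{E.pointwise}
\tfrac12\,\partial_\nu|G|^2+H|G|^2=|\nabla h|^2\,Y\cdot\nu=-P\cdot\nu\qquad\text{on }\Gamma.
\end{equation}
In the last equality we used that $\nabla h$ is normal to~$\Gamma$.

Since $\Delta h=0$ and $\nabla Y=\beta^2I$, we have the Pohozaev identity
\[
\Div P=|\nabla h|^2\Div Y-2\,\nabla Y(\nabla h,\nabla h)=(n-2)\beta^2|\nabla h|^2.
\]
Therefore, the boundary integral in~\eqref{E.parts} equals
\[
-\int_D\Div(\zeta^2P)=-(n-2)\beta^2\int_D\zeta^2|\nabla h|^2-2\int_D\zeta\,\nabla\zeta\cdot P,
\]
which proves~\eqref{E.identity}.
\end{proof}

The parameters $\alpha$ and $\beta$ allow us to meet any linear constraint.

\begin{lemma}[Balancing]\label{L.balance}
Let $\ell:\T\to\R$ be linear and let $\zeta\in\T_D$. There are $\alpha\in\Cl_n$ and $\beta\in\R$, with $|\alpha|^2+\beta^2=1$, such that every component of $\zeta G$ lies in $\ker\ell$. Moreover, we can arrange that either $\beta\neq0$ or $G=\nabla h$.
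\end{lemma}

\begin{proof}
Let $\ell$ act componentwise, and set
\[
p:=\ell(\zeta\,\nabla h)\in\Rn,\qquad M:=\ell(\zeta\,x\,\nabla h)\in\Cl_n.
\]
By linearity, $\ell(\zeta G)=\alpha p+\beta M$. If $p=0$, take $(\alpha,\beta)=(1,0)$. If $p\neq0$, then $p^2=|p|^2$ shows that the pair $(-Mp/|p|^2,\,1)$ solves $\alpha p+\beta M=0$, and it only remains to normalize it.
\end{proof}

\section{Integrability near the singular set}\label{S.L4}

When $\Sing$ is empty, we can take $\zeta=1$ on~$\overline D$, and the error term~\eqref{E.R} vanishes. In general we need the following estimate.

\begin{proposition}\label{P.L4}
Assume~\eqref{Hf} and~\eqref{Hstar}, and suppose that $u$ has Morse index at most one. Then $\nabla h\in L^4(D)$.
\end{proposition}

\begin{proof}
Since $h$ is smooth on $\overline D\setminus\Sing$ and $\overline D$ is compact, it suffices to prove integrability near a fixed point $x_0\in\Sing\cap\overline D$.

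\subsubsection*{Step 1: Local stability}
There is a ball $B$ centered at~$x_0$ such that $Q(\phi)\geq0$ for all $\phi\in\T$ supported in~$B$. Otherwise, choose $\phi_1\in\T$ with $Q(\phi_1)<0$. Its support misses a ball around~$x_0$, and this ball contains the support of some $\phi_2\in\T$ with $Q(\phi_2)<0$. As the supports are disjoint, $Q$ is negative definite on the span of $\phi_1$ and~$\phi_2$, a contradiction.

\subsubsection*{Step 2: An estimate for the Hessian}
Let $0\leq\eta\in\T_D$ be supported in~$B$, and set
\[
I:=\int_D\eta^4|\nabla h|^4,\qquad J:=\int_D\big(\eta^4+|\nabla\eta|^4\big).
\]
Apply Step~1 to $\eta^2(|\nabla h|^2+\varepsilon^2)^{1/2}$ and let $\varepsilon\to0$. Since $Q\leq Q_0$, this gives $Q_0(\eta^2|\nabla h|)\geq0$. On the other hand, Proposition~\ref{P.identity} with $(\alpha,\beta)=(1,0)$ and $\zeta=\eta^2$ gives
\[
Q_0(\eta^2\nabla h)=4\int_D\eta^2|\nabla\eta|^2|\nabla h|^2.
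\]
The two test functions have the same norm at every point, so
\begin{equation}\label{E.kato}
Q_0(\eta^2\nabla h)-Q_0(\eta^2|\nabla h|)=\int_D\eta^4\big(|D^2h|^2-|\nabla|\nabla h||^2\big).
\end{equation}
Because $D^2h$ is symmetric and traceless, $|\nabla|\nabla h||^2\leq\frac{n-1}n|D^2h|^2$ almost everywhere. We conclude that
\begin{equation}\label{E.hessian}
\int_D\eta^4|D^2h|^2\leq4n\int_D\eta^2|\nabla\eta|^2|\nabla h|^2\leq4n\,I^{1/2}J^{1/2}.
\end{equation}

\subsubsection*{Step 3: Interpolation}
Integrating by parts and using $\Delta h=0$, we get
\[
I=\int_\Gamma\eta^4h\,(\partial_\nu h)^3-\int_Dh\,\nabla\big(\eta^4|\nabla h|^2\big)\cdot\nabla h.
\]
To control the boundary term, recall that $\nabla u=-c\nu$ on~$\Gamma$. Hence
\[
c\int_\Gamma\eta^4|\nabla h|^3=-\int_D\Div\big(\eta^4|\nabla h|^3\nabla u\big).
\]
The functions $h$, $\nabla u$ and $\Delta u$ are bounded in~$D$. The last two displays therefore give, with $C$ independent of~$\eta$,
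\[
I\leq C\int_D\eta^4|\nabla h|^2|D^2h|+C\int_D\eta^3\big(\eta+|\nabla\eta|\big)|\nabla h|^3\leq CI^{3/4}J^{1/4},
\]
where we used H\"older's inequality and~\eqref{E.hessian}. Since $I$ is finite, it follows that $I\leq CJ$.

Finally, take $\eta=\chi\zeta_k$, where $0\leq\chi\in C_c^\infty(B)$ equals one near~$x_0$ and $\zeta_k$ is as in~\eqref{E.cutoff}. Then $J$ stays bounded as $k\to\infty$, and Fatou's lemma completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{S.proof}

\begin{proof}[Proof of Theorem~\ref{T.index}]
Let $\ell$ be as in~\eqref{E.ell}.

\subsubsection*{Step 1: The regular boundary of each component is connected}
Suppose that~\eqref{Hstar} holds for some component~$D$. Let $h$ be given by Lemma~\ref{L.h}, and regard the cutoffs $\zeta_k$ as elements of~$\T_D$. For each~$k$, Lemma~\ref{L.balance} provides parameters with $|\alpha_k|^2+\beta_k^2=1$ such that all the components of $\zeta_kG_k$ lie in $\ker\ell$, where $G_k:=(\alpha_k+\beta_kx)\nabla h$. Hence $Q(\zeta_kG_k)\geq0$.

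Since $D$ is bounded, the corresponding maps $s$ and $Y$ are bounded on~$D$ uniformly in~$k$. Proposition~\ref{P.identity} then yields
\begin{multline*}
\int_Df'(x,u)\,\zeta_k^2|G_k|^2+\frac1c\int_\Gamma f(x,0)\,\zeta_k^2|G_k|^2\\
\leq Q_0(\zeta_kG_k)\leq C\int_D|\nabla h|^2\big(|\nabla\zeta_k|^2+|\nabla\zeta_k|\big).
\end{multline*}
The right-hand side tends to zero, by Proposition~\ref{P.L4}, H\"older's inequality and~\eqref{E.cutoff}.

Along a subsequence, $(\alpha_k,\beta_k)\to(\alpha,\beta)\neq(0,0)$. Set $s:=\alpha+\beta x$. The integrands on the left are nonnegative by~\eqref{Hf}, so Fatou's lemma gives
\begin{equation}\label{E.vanish}
\int_Df'(x,u)\,|s|^2|\nabla h|^2+\frac1c\int_\Gamma f(x,0)\,|s|^2|\nabla h|^2=0.
\end{equation}
The map $s$ vanishes at one point at most, and $\nabla h\neq0$ on~$\Gamma$. Thus there is a point $x_1\in\Gamma$ where $|s||\nabla h|>0$. By~\eqref{Hf}, either $f(x_1,0)>0$ or $f'(x_1,0)>0$. In both cases one of the integrals in~\eqref{E.vanish} is positive, which is a contradiction.

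\subsubsection*{Step 2: The exterior is connected}
Let $E:=\Rn\setminus\overline\Omega$. The set
\[
\Rn\setminus\Sing=\Omega\cup\Reg\cup E
\]
is connected, because $\Sing$ is closed and $\cH^{n-1}(\Sing)=0$. In particular, each component $D$ of~$\Omega$ has nonempty regular boundary~$\Gamma$; otherwise $D$ would be a bounded, open and closed subset of $\Rn\setminus\Sing$.

Each point of $\Gamma$ is adjacent to exactly one component of~$E$, and this component depends on the point in a locally constant way. By Step~1, it is the same for all points of~$\Gamma$. Assign this component to every point of $D\cup\Gamma$, and assign to each point of~$E$ the component that contains it. We obtain a locally constant map from $\Rn\setminus\Sing$ onto the set of components of~$E$. Hence $E$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main} and Corollary~\ref{C.exist}]
By Theorem~\ref{T.EHR} and Proposition~\ref{P.second}, a minimizer is a solution of Morse index at most one, so Theorem~\ref{T.index} applies.

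For periodic $f$ and $n\leq6$, Theorem~\ref{T.EHR} and~\cite{OA} give a minimizer with $\Sing=\varnothing$. A smooth bounded open set has finitely many components, and their closures are disjoint. If $n=2$, the boundary of each component is a single closed curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.spectral}]
Lemma~\ref{L.h}, Proposition~\ref{P.identity} and Lemma~\ref{L.balance} do not involve~$u$. We apply them with $D=\Omega$ and $\zeta=1$, taking $\Gamma_0$ to be the outer component of $\pom$ and $\Gamma_1$ the rest.

Let $\psi_1$ be the first eigenfunction of~\eqref{E.steklov}, and set $\ell(\phi):=\int_{\pom}\psi_1\phi$. Then $Q_0(\phi)\geq\mu_2\int_{\pom}\phi^2$ on $\ker\ell$. For the map $G$ given by Lemma~\ref{L.balance}, we get
\[
\mu_2\int_{\pom}|G|^2\leq Q_0(G)=-(n-2)\beta^2\int_\Omega|\nabla h|^2\leq0.
\]
As $G$ does not vanish identically on $\pom$, this proves that $\mu_2\leq0$.

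Suppose that $\mu_2=0$. Then every component of $G$ minimizes $Q_0$ on $\ker\ell$, so $\partial_\nu G+HG=0$ on $\pom$. Taking the inner product with~$G$ and using~\eqref{E.pointwise}, we find that $Y\cdot\nu=0$ on $\pom$. If $\beta\neq0$, then $Y=\beta^2(x-a)$ for some $a\in\Rn$, and $Y\cdot\nu>0$ at the point of $\pom$ farthest from~$a$. Hence $\beta=0$ and $G=\nabla h$. The tangential part of the boundary condition now says that $\partial_\nu h$ is constant on each component of~$\pom$.

We use the symmetry theorem of Reichel~\cite{Rei} and Sirakov~\cite{Si} in the following form. Suppose that a harmonic function on a smooth bounded domain vanishes on the outer boundary, equals one on the inner boundary components, and has constant normal derivative on each component. Then the domain is the region between two concentric spheres. This gives the desired conclusion.

Conversely, let $\Omega=\{r<|x|<R\}$ and separate variables. The functions $\partial_ih$ solve~\eqref{E.steklov} with $\mu=0$, and their radial factor does not vanish. Hence $Q_0\geq0$ on spherical modes of degree one, and therefore on all modes of higher degree. The radial harmonic functions form a two-dimensional space, on which $Q_0$ is not negative definite because
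\[
Q_0(1)=(n-1)\,\cH^{n-1}(\Sp^{n-1})\,(R^{n-2}-r^{n-2})\geq0.
\]
Thus there is at most one negative eigenvalue, and $\mu_2=0$.
\end{proof}

\begin{remark}\label{R.count}
Under~\eqref{Hf}, a solution with smooth boundary and Morse index~$k$ has at most $nk$ cavities, that is, bounded components of $\Rn\setminus\overline\Omega$.

Indeed, if there are $b$ cavities, the harmonic functions that are locally constant on $\pom$, modulo the locally constant functions on~$\Omega$, form a space of dimension~$b$. If $b>nk$, some nontrivial $h$ in this space has all its derivatives $Q$-orthogonal to a maximal negative subspace, so that $Q(\nabla h)\geq0$. The proof of Proposition~\ref{P.identity} gives $Q_0(\nabla h)=0$. By unique continuation, $\nabla h\neq0$ at some boundary point, and then~\eqref{Hf} gives $Q(\nabla h)<0$.
\end{remark}

\section{Overdetermined problems on the sphere}\label{S.sphere}

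Minimizers on compact manifolds are constructed in~\cite[Section~9]{EHR}. Definitions~\ref{D.sol} and~\ref{D.index} make sense there, and we assume that $\Reg$ is nonempty. Proposition~\ref{P.second} holds with the same proof, since the ambient curvature does not enter the computation.

\begin{theorem}\label{T.sphere}
Let $n\geq2$, and let $f\in C^\infty(\Sp^n\times[0,\infty))$ satisfy~\eqref{Hf}. Let $u$ be a solution of~\eqref{E.bvp} on the round sphere $\Sp^n$ with Morse index at most one. Then $\Sp^n\setminus\overline\Omega$ is connected, and so is the regular part of the boundary of each component of~$\Omega$.
\end{theorem}

\begin{proof}
Assume~\eqref{Hstar} and take $h$ as in Lemma~\ref{L.h}. We regard $\Sp^n$ as a subset of $\R^{n+1}$ and $X:=\nabla h$ as an $\R^{n+1}$-valued function. Define $s$, $G$, $Y$ and $P$ by~\eqref{E.G} and~\eqref{E.YP}, now with $\alpha\in\Cl_{n+1}$ and with gradients taken on the sphere.

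The $0$-homogeneous extension of $h$ is harmonic in the cone over~$D$. Thus $X$ and $xX$ extend to harmonic maps that are homogeneous of degrees $-1$ and~$0$, respectively. On the sphere, this means that
\[
\Delta X=(n-2)X,\qquad\Delta(xX)=0.
\]
Let $\omega(x):=\beta\langle\alpha,x\rangle$. By~\eqref{E.norm},
\[
\langle G,\Delta G\rangle=(n-2)\langle sX,\alpha X\rangle=(n-2)\big(|\alpha|^2+\omega\big)|X|^2.
\]
Moreover, $|s|^2=|\alpha|^2+\beta^2+2\omega$, so that $Y=\nabla\omega$ and $\nabla Y=-\omega I$. Hence
\[
\Div P=-(n-2)\,\omega\,|X|^2.
\]

The boundary identity~\eqref{E.pointwise} is unchanged, while the right-hand side of~\eqref{E.parts} acquires the term $-\int_D\zeta^2\langle G,\Delta G\rangle$. After applying the divergence theorem to $\zeta^2P$, the terms containing~$\omega$ cancel, and we obtain
\begin{equation}\label{E.idsphere}
Q_0(\zeta G)=-(n-2)|\alpha|^2\int_D\zeta^2|\nabla h|^2+\mathcal R,
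\end{equation}
with $\mathcal R$ as in~\eqref{E.R}. This replaces Proposition~\ref{P.identity}.

Lemma~\ref{L.balance} holds verbatim. Since
\begin{equation}\label{E.gradX}
|\nabla X|^2=|D^2h|^2+|\nabla h|^2,
\end{equation}
the right-hand side of~\eqref{E.kato} only gains a nonnegative term. Thus~\eqref{E.hessian} and Proposition~\ref{P.L4} remain valid. The proof of Theorem~\ref{T.index} now applies. In its second step, each component has nonempty regular boundary because $\Sp^n\setminus\Sing$ is connected and $\Reg\neq\varnothing$.
\end{proof}

The same identity gives the estimate for cones.

\begin{proof}[Proof of Theorem~\ref{T.cone}]
Take $h$ as in Lemma~\ref{L.h} on $D=\Omega_U\subset\Sp^{n-1}$, and let $X:=\nabla h$. We apply~\eqref{E.idsphere} in dimension $n-1$, with $\zeta=1$ and $(\alpha,\beta)=(1,0)$, to get
\[
Q_0(X)=-(n-3)\int_D|X|^2.
\]
By~\eqref{E.gradX} and the inequality $|\nabla|\nabla h||^2\leq\frac{n-2}{n-1}|D^2h|^2$,
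\begin{align*}
Q_0(|X|)&=Q_0(X)-\int_D\big(|\nabla X|^2-|\nabla|X||^2\big)\\
&\leq-(n-2)\int_D|X|^2-\frac1{n-1}\int_D|D^2h|^2.
\end{align*}
The last integral is positive, since no open subset of $\Sp^{n-1}$ carries a nonzero parallel vector field. Testing~\eqref{E.lambda} with $|X|$ gives $\lambda(U)>n-2$.

If $n\leq6$, then $n-2\geq(n-2)^2/4$, so $U$ is unstable. If $U$ is stable, then $\gamma(n-2-\gamma)>n-3$, which forces $\gamma>1$.
\end{proof}

\appendix

\section{Examples showing the role of the hypotheses}\label{S.appendix}

All the examples come from one construction.

\begin{proposition}\label{P.examples}
Let $\Omega\subset\Rn$ be a smooth bounded open set, and let $\kappa<\min_{\pom}H$. There is a smooth positive periodic function~$g$ such that~\eqref{E.bvp}, with $f=g(x)$ and $c=1$, has a positive solution $u$ on~$\Omega$ whose second variation is
\[
Q(\phi)=\int_\Omega|\nabla\phi|^2+\kappa\int_{\pom}\phi^2.
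\]
\end{proposition}

\begin{proof}
Let $d$ be the distance to $\pom$ in~$\overline\Omega$. Since $-\Delta d=H$ on $\pom$, there is $\delta>0$ such that $d$ is smooth and $-\Delta d>\kappa$ on $\{d\leq\delta\}$. Define a smooth function $\chi$ by $\chi(0)=0$ and
\[
\chi'(t):=\exp\Big(\kappa t-\frac{t^2}{\delta-t}\Big)\quad\text{for }0\leq t<\delta,\qquad\chi'(t):=0\quad\text{for }t\geq\delta.
\]
Then $\chi'(0)=1$, $\chi''(0)=\kappa$ and $\chi''\leq\kappa\chi'$. Therefore
\[
-\Delta\big(\chi(d)\big)=-\chi''(d)-\chi'(d)\,\Delta d
\]
is positive on $\{d<\delta\}$, vanishes on $\{d\geq\delta\}$, and equals $H-\kappa$ on $\pom$.

Let $w$ solve $-\Delta w=1$ in~$\Omega$ with $w=0$ on $\pom$, and let $0\leq\eta\in C_c^\infty(\Omega)$ equal one on $\{d\geq\delta/2\}$. For small $\varepsilon>0$, the function $u:=\chi(d)+\varepsilon\eta w$ satisfies $g:=-\Delta u>0$ on~$\overline\Omega$. On $\pom$ we have $u=0$, $|\nabla u|=1$ and $H-g=\kappa$. It remains to extend $g$ to a smooth positive function with a sufficiently large period.
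\end{proof}

In particular, the equation alone imposes no restriction on~$\Omega$. We finish with three further consequences.

\begin{remark}[The other Betti numbers]
If $H>0$, we can take $\kappa>0$, and then $Q$ is positive definite. A thin tubular neighborhood of any closed submanifold of codimension at least two has $H>0$. Taking disjoint unions of spheres of dimensions $1,\dots,n-2$, we obtain solutions of index zero for which $b_1(\Omega),\dots,b_{n-2}(\Omega)$ are arbitrary.
\end{remark}

\begin{remark}[Monotonicity in~$v$]
Let $\Omega$ be any smooth bounded open set, and let $g$ and $u$ be as above. Extend $u|_{\overline\Omega}$ to a smooth periodic function~$\widetilde u$, and set
\[
f(x,v):=g(x)\,e^{-K(v-\widetilde u(x))}.
\]
Then $f>0$, the function $u$ is still a solution, and $Q$ gains the term $K\int_\Omega g\phi^2$. By the trace inequality, $Q$ is positive definite for large~$K$. Thus the condition $f'\geq0$ cannot be dropped from Theorem~\ref{T.index}.
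\end{remark}

\begin{remark}[Variable Neumann data]
For the boundary condition $|\nabla v|^2=c^2q(x)$, the constant $c^2$ in~\eqref{E.first} is replaced by $c^2q$. At a solution with $q=1$ on $\pom$, this adds $\frac12\int_{\pom}(\partial_\nu q)\,\phi^2$ to~$Q$. Choosing a smooth positive periodic~$q$ with $q=1$ and $\partial_\nu q$ large on $\pom$, we again make any smooth bounded open set a solution of index zero.
\end{remark}

\end{document}
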